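\documentclass[preprint,aps,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{\large Neutrino mass matrices with one texture zero: exact mass windows and a complete classification for modified tribimaximal, bimaximal and democratic mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve in closed form the condition that one entry of the Majorana neutrino mass matrix vanishes, for arbitrary mixing angles and CP phases. The allowed values of the lightest mass form a single interval with explicit endpoints. We then decide all 648 combinations of a texture zero, a mass hierarchy and a one- or two-rotation modification of tribimaximal, bimaximal or democratic mixing, with all phases free. Within the present $3\sigma$ ranges exactly 314 combinations are allowed, and exactly 229 of them also satisfy the cosmological limits on the mass sum.
\end{abstract}

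\maketitle

Oscillation experiments, most recently JUNO \cite{juno}, have measured the lepton mixing angles and the neutrino mass splittings with good precision. The hierarchy, the absolute mass scale and the CP phases remain open. For Majorana neutrinos the mixing matrix is $V=U\,{\rm diag}(e^{i\rho},e^{i\sigma},1)$, with
\begin{equation}
U=\begin{pmatrix} c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{13}s_{23}e^{i\delta}&c_{12}c_{23}-s_{12}s_{13}s_{23}e^{i\delta}&c_{13}s_{23}\\
s_{12}s_{23}-c_{12}s_{13}c_{23}e^{i\delta}&-c_{12}s_{23}-s_{12}s_{13}c_{23}e^{i\delta}&c_{13}c_{23}\end{pmatrix},
\end{equation}
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. We take the $3\sigma$ ranges of NuFIT 7.0 (variant ATM-IC23) \cite{nufit}, merged over the two hierarchies and rounded:
\begin{gather}
0.287\le s_{12}^2\le0.321,\qquad 0.0207\le s_{13}^2\le0.0240,\qquad 0.441\le s_{23}^2\le0.587,\nonumber\\
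72.3\le\Delta m^2_{21}/{\rm meV}^2\le76.6,\qquad 2460\le|\Delta m^2_{3\ell}|/{\rm meV}^2\le2575 .\label{box}
\end{gather}
Here $\ell=1$ for normal hierarchy (NH) and $\ell=2$ for inverted hierarchy (IH). The phases $\delta,\rho,\sigma$ are left free. No entry of $U$ vanishes in this region, and the quantities $w_{\alpha k}=|U_{\alpha k}|^2$ obey
\begin{gather}
0.662<w_{e1}<0.699,\qquad 0.2801<w_{e2}<0.3144,\nonumber\\
0.430<w_{\mu3}<0.575,\qquad 0.403<w_{\tau3}<0.548 .\label{wr}
\end{gather}
For $\Sigma=m_1+m_2+m_3$ we use the DESI BAO+CMB limits with hierarchy-dependent priors \cite{desi1}, as adopted in Ref.~\cite{kit}:
\begin{equation}
\Sigma<0.113~{\rm eV}\quad({\rm NH}),\qquad \Sigma<0.145~{\rm eV}\quad({\rm IH}).\label{cos}
\end{equation}

Mass matrices with one texture zero have been studied with a massless neutrino \cite{xing}, with a general spectrum \cite{mr,lc,lmw}, and with trimaximal mixing \cite{gautam}. That a vanishing entry amounts to a triangle condition is well known \cite{vissani,gl,dgt}. The allowed regions have mostly been found by scans. The most recent analyses are Ref.~\cite{dgt} and Ref.~\cite{kit}, which uses a machine-learning sampler together with an analytic check.

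A separate line of work starts from tribimaximal (TB), bimaximal (BM) or democratic (DC) mixing \cite{patterns}. The squared moduli of these matrices are
\begin{equation}
{\rm TB}:\ \frac16\begin{pmatrix}4&2&0\\1&2&3\\1&2&3\end{pmatrix},\qquad
{\rm BM}:\ \frac14\begin{pmatrix}2&2&0\\1&1&2\\1&1&2\end{pmatrix},\qquad
{\rm DC}:\ \frac16\begin{pmatrix}3&3&0\\1&1&4\\2&2&2\end{pmatrix}.\label{pat}
\end{equation}
With $V_0$ any one of them, Ref.~\cite{cz} introduced the modifications
\begin{equation}
V_0V_{ij},\qquad V_{ij}V_0,\qquad V_0V_{ij}V_{kl},\qquad V_{ij}V_{kl}V_0,\label{forms}
\end{equation}
where $V_{ij}$ is a rotation in the $ij$ plane and $(ij)\ne(kl)$. These are 54 patterns. Fits and sum rules for them can be found in Refs.~\cite{gpt,garg}.

Deepthi, Gollu and Mohanta \cite{dgm} combined the patterns (\ref{forms}) with one texture zero and tabulated the resulting hierarchies. They set all phases to zero, sent the lightest mass to zero, and accepted a hierarchy when the remaining mass ratio was below one. This test does not impose the measured splittings, and it does not impose the measured $\theta_{13}$ either: their first solution, $y=-88.2^\circ$, gives $s_{13}=|\sin y|/\sqrt3\simeq0.58$ by their own formula.

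In this paper we remove these restrictions. Each $V_{ij}$ may be any $U(2)$ transformation in its plane, the Majorana phases are free, and the lightest mass is arbitrary. We first obtain the exact mass window of any texture zero, Eq.~(\ref{window}), and then discuss the six cases. Finally we prove the classification in Table~\ref{t2}. To our knowledge the general formulas (\ref{window}) and (\ref{thr}), the relation (\ref{mee}), the bound (\ref{sharp}) and the classification are new. All numbers below follow by direct arithmetic from the displayed formulas.

In the basis of diagonal charged leptons, $M_\nu=V\,{\rm diag}(m_1,m_2,m_3)V^T$. Fix an entry $(\alpha,\beta)$, diagonal or not, and put
\begin{equation}
(M_\nu)_{\alpha\beta}=y_1+y_2+y_3,\qquad y_k=m_kV_{\alpha k}V_{\beta k},\qquad l_k=|U_{\alpha k}U_{\beta k}|,\qquad a_k=l_k^2 .
\end{equation}
The Majorana phases adjust the relative phases of the $y_k$ freely. Hence the entry can vanish if and only if the lengths $m_kl_k$ form a triangle, possibly degenerate. By Heron's formula this is the condition
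\begin{equation}
Q\equiv2(x_1x_2+x_2x_3+x_3x_1)-x_1^2-x_2^2-x_3^2\ge0,\qquad x_k=a_km_k^2 ,
\end{equation}
and $Q$ is then 16 times the squared area.

Label the lightest state by $0$ and the other two by $p,q$. With $t=m_0^2$ and $\Delta_k=m_k^2-m_0^2$ one finds
\begin{equation}
Q=At^2+2Bt-S^2,\label{Q}
\end{equation}
where the coefficients depend only on oscillation parameters:
\begin{align}
S&=a_p\Delta_p-a_q\Delta_q,\qquad A=-a_0^2+2a_0(a_p+a_q)-(a_p-a_q)^2,\nonumber\\
B&=a_0(a_p\Delta_p+a_q\Delta_q)-(a_p-a_q)S .
\end{align}
In the discriminant the terms without $a_0$ cancel, and the rest factorizes:
\begin{align}
B^2+AS^2&=4a_0^2a_pa_q\Delta_p\Delta_q+4a_0a_pa_q(\Delta_p-\Delta_q)S=4a_1a_2a_3D,\nonumber\\
D&\equiv a_0\Delta_p\Delta_q+(\Delta_p-\Delta_q)S .
\end{align}
For $D\ge0$ define $R=2l_1l_2l_3\sqrt D$, so that $R^2=B^2+AS^2$.

Suppose first that $S\ne0$. Then $t=0$ is excluded, and for $t>0$
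\begin{equation}
\frac{S^2Q}{t^2}=4a_1a_2a_3D-\Big(\frac{S^2}{t}-B\Big)^2 .
\end{equation}
So $Q\ge0$ means $D\ge0$ and $B-R\le S^2/t\le B+R$, where $(B-R)(B+R)=-AS^2$. If instead $S=0$, then $R=B=2a_0a_p\Delta_p>0$ and $Q=t(At+2B)$.

Thus, in both cases, {\it the entry can vanish if and only if $D\ge0$, $B+R>0$ and}
\begin{equation}
\frac{S^2}{B+R}\ \le\ m_0^2\ \le\ \begin{cases}(B+R)/|A|,&A<0,\\ \infty,&A\ge0.\end{cases}\label{window}
\end{equation}
The first two conditions hold automatically when $A>0$, that is, when the $l_k$ themselves form a nondegenerate triangle.

For an off-diagonal entry the $l_k$ are the sides of a unitarity triangle, since the numbers $z_k=V_{\alpha k}V_{\beta k}^*$ sum to zero. Its area is $|J|/2$, with $J$ the Jarlskog invariant, so $A=4J^2$. Moreover $H=M_\nu M_\nu^\dagger$ has $H_{\alpha\beta}=\Delta_pz_p+\Delta_qz_q$, and $2{\rm Re}\,z_pz_q^*=a_0-a_p-a_q$ gives $D=|H_{\alpha\beta}|^2$. Therefore {\it for $J\ne0$ every off-diagonal entry can vanish, in either hierarchy, precisely when}
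\begin{equation}
m_0^2\ \ge\ \frac{S^2}{B+2l_1l_2l_3|H_{\alpha\beta}|}=\frac{S^2}{B+\sqrt{B^2+4J^2S^2}}\;.\label{thr}
\end{equation}
For $J=0$ it can vanish only if $B>0$, and the threshold is then $S^2/2B$.

The other entries also follow in closed form. Let $(M_\nu)_{\alpha\beta}=0$ with $\alpha\ne\beta$, and let $\gamma$ be the third flavor. Insert $y_3=-y_1-y_2$ in $(M_\nu)_{\alpha\gamma}=\sum_ky_kV_{\gamma k}/V_{\beta k}$, and do the same for $(M_\nu)_{\beta\gamma}$. The cross product of two rows of $V$ is, up to a phase, the conjugate of the third row. This gives
\begin{align}
X&\equiv w_{\beta1}w_{\beta2}w_{\beta3}\,|(M_\nu)_{\alpha\gamma}|^2=|y_1z_2^*-y_2z_1^*|^2,\nonumber\\
Y&\equiv w_{\alpha1}w_{\alpha2}w_{\alpha3}\,|(M_\nu)_{\beta\gamma}|^2=|y_1z_2-y_2z_1|^2 .
\end{align}
Expanding the squares,
\begin{align}
X+Y&=2x_1a_2+2x_2a_1-(x_3-x_1-x_2)(a_3-a_1-a_2)=B+4J^2m_0^2,\nonumber\\
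X-Y&=4\,{\rm Im}(y_1y_2^*)\,{\rm Im}(z_1z_2^*)=\pm2|J|\sqrt Q .
\end{align}
This is the algebra behind the Neuberg--Pedoe inequality for two triangles \cite{pedoe}. Both signs occur, because the triangle of the $y_k$ can be reflected. The diagonal moduli then follow from the diagonal entries of $H$. In particular, if $(M_\nu)_{e\beta}=0$ with $\beta=\mu$ or $\tau$, the effective mass of neutrinoless double beta decay takes exactly the values
\begin{equation}
|(M_\nu)_{ee}|^2=\sum_km_k^2w_{ek}-\frac{B+4J^2m_0^2\pm2|J|\sqrt Q}{2\,w_{\beta1}w_{\beta2}w_{\beta3}}\;.\label{mee}
\end{equation}

We now go through the six textures in the order of Ref.~\cite{dgm}. Every bound refers to the region (\ref{box}). We shall use $\Delta m^2_{32}>2383$ meV$^2$ for NH. For IH we have $m_2/m_1<1.016$ and $\Delta m^2_{21}/\Delta m^2_{13}<0.033$.

\medskip
{\bf Case 1: $(M_\nu)_{ee}=0$}

For IH, $m_2w_{e2}+m_3w_{e3}<0.35\,m_1<m_1w_{e1}$, so the triangle never closes.

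For NH choose $m_1^2=\Delta m^2_{21}s_{12}^4/\cos2\theta_{12}$, which makes the first two sides equal. Each of them exceeds 2.3 meV, while $m_3s_{13}^2<1.3$ meV. The triangle closes, with $\Sigma<0.066$ eV.

Thus this texture requires NH and is possible at every point of (\ref{box}), as is well known \cite{vissani,mr}. The NH best fit \cite{nufit} is $(s_{12}^2,s_{13}^2,s_{23}^2)=(0.3039,0.0224,0.480)$ with splittings 74.51 and 2514 meV$^2$. There Eq.~(\ref{window}) gives $2.24\le m_1/{\rm meV}\le6.34$.

\medskip
{\bf Case 2: $(M_\nu)_{\mu\tau}=0$}

By Eq.~(\ref{thr}) both hierarchies are possible when $J\ne0$. The Cauchy--Schwarz inequality gives $(l_1+l_2)^2\le(1-w_{\mu3})(1-w_{\tau3})=l_3^2+s_{13}^2$. For NH, the condition $m_3l_3\le m_2(l_1+l_2)$ then implies
\begin{equation}
m_2\ge\sqrt{\Delta m^2_{32}}\ \frac{c_{13}^2\sin2\theta_{23}}{2s_{13}}>151~{\rm meV},\qquad \Sigma>0.45~{\rm eV}.
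\end{equation}

If $J=0$, then
\begin{equation}
U_{\mu1}U_{\tau1}=-(s_{12}^2-c_{12}^2s_{13}^2)s_{23}c_{23}+\epsilon,\qquad
U_{\mu2}U_{\tau2}=-(c_{12}^2-s_{12}^2s_{13}^2)s_{23}c_{23}-\epsilon,
\end{equation}
with $|\epsilon|=s_{12}c_{12}s_{13}|\cos2\theta_{23}|<0.013$. Both products are negative, so $l_3=l_1+l_2$. For NH this gives $m_3l_3>m_1l_1+m_2l_2$. Thus NH needs Dirac CP violation at any mass scale.

\medskip
{\bf Case 3: $(M_\nu)_{\mu\mu}=0$}

Here $l_k=w_{\mu k}$. If all three are below $1/2$, then $A>0$, and both hierarchies are possible above the threshold (\ref{window}). For NH the condition $m_3w_{\mu3}\le m_2(1-w_{\mu3})$ requires
\begin{equation}
w_{\mu3}<\frac12,\qquad m_2\ge\sqrt{\Delta m^2_{32}}\ \frac{w_{\mu3}}{\sqrt{1-2w_{\mu3}}}\;.\label{diag}
\end{equation}
Thus NH implies $m_2>56$ meV and $\Sigma>0.185$ eV.

\medskip
{\bf Case 4: $(M_\nu)_{\tau\tau}=0$}

The same statements hold with $w_{\tau k}$ in place of $w_{\mu k}$. Thus NH requires $w_{\tau3}<1/2$, $m_2>44.6$ meV and $\Sigma>0.154$ eV.

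\medskip
{\bf Case 5: $(M_\nu)_{e\mu}=0$}

Define $\chi,\vartheta\in[0,\pi/2]$ and $\eta$ by
\begin{equation}
\tan\chi=\frac{|U_{\mu1}|}{|U_{\mu2}|},\quad \tan\vartheta=\frac{m_2s_{12}}{m_1c_{12}},\quad
\eta^2=\frac{m_3^2s_{13}^2s_{23}^2}{(m_1^2c_{12}^2+m_2^2s_{12}^2)(c_{23}^2+s_{13}^2s_{23}^2)}\;.
\end{equation}
The three sides are proportional to $\cos\vartheta\sin\chi$, $\sin\vartheta\cos\chi$ and $\eta$. The zero is therefore possible exactly when
\begin{equation}
|\sin(\chi-\vartheta)|\le\eta\le\sin(\chi+\vartheta).\label{chi}
\end{equation}
This is an explicit window for the Dirac phase, because $\delta$ enters only through
\begin{equation}
(c_{23}^2+s_{13}^2s_{23}^2)\sin^2\chi=s_{12}^2c_{23}^2+c_{12}^2s_{13}^2s_{23}^2+2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta .
\end{equation}

For NH the necessary condition $\eta\le1$ reads
\begin{equation}
m_1^2\ \ge\ \Delta m^2_{31}\,s_{13}^2\tan^2\theta_{23}-\Delta m^2_{21}\,s_{12}^2\,(1+s_{13}^2\tan^2\theta_{23}).\label{sharp}
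\end{equation}
Equality is attained whenever some $\delta$ gives $\chi=\pi/2-\vartheta$. At the best fit this needs $\tan\chi=0.80$, inside the available range $[0.47,0.89]$. The exact minima over all phases are then $m_1=5.37$ meV and $\Sigma=66.0$ meV. Throughout (\ref{box}), $m_1>3.8$ meV.

Conversely, $m_1=10$ meV works for NH at every point of (\ref{box}) and for every $\delta$. At this mass $13.1<m_2/{\rm meV}<13.3$, $50.5<m_3/{\rm meV}<51.8$ and $\Sigma<0.076$ eV. We also have $c_{23}>0.642$, $s_{13}s_{23}<0.119$, $l_3>0.09$ and $l_{1,2}\le1/2$. The three inequalities are checked as follows.\\
{\bf i.} $m_1l_1\le m_2l_2+m_3l_3$ follows from $l_1\le l_2+l_3$.\\
{\bf ii.} $m_2l_2\le m_1l_1+m_3l_3$ follows from $l_2\le l_1+l_3$ and $(m_2-m_1)l_1<(m_3-m_2)l_3$.\\
{\bf iii.} Bounding the moduli $|U_{\mu1}|$ and $|U_{\mu2}|$ by real parts,
\begin{equation}
\frac{m_1l_1+m_2l_2}{c_{13}}\ge(m_1+m_2)s_{12}c_{12}c_{23}-s_{13}s_{23}|m_1c_{12}^2-m_2s_{12}^2|>6.29~{\rm meV},
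\end{equation}
whereas $m_3l_3/c_{13}<6.17$ meV.

For IH the zero is possible when $J\ne0$, but never when $J=0$. Indeed $l_2>0.24>l_3$, so a degenerate unitarity triangle has $l_2=l_1+l_3$ or $l_1=l_2+l_3$. In the first case $m_2l_2>m_1l_1+m_3l_3$. The second case requires $l_3/l_2\le(m_2-m_1)/(m_1-m_3)\le\Delta m^2_{21}/\Delta m^2_{13}<0.033$, whereas $l_3/l_2>0.18$. Thus IH needs Dirac CP violation at any mass scale.

\medskip
{\bf Case 6: $(M_\nu)_{e\tau}=0$}

The formulas of Case 5 apply after $s_{23}\leftrightarrow c_{23}$ and $\delta\to\delta+\pi$. The estimates for $m_1=10$ meV and for $J=0$ are unchanged. Equation (\ref{sharp}), now with $\cot\theta_{23}$, gives $m_1>3.2$ meV throughout (\ref{box}). At the best fit the bound is again attained, since $\tan\chi=0.88$ lies below its maximum $0.91$. The exact minima are $m_1=6.15$ meV and $\Sigma=67.3$ meV.

\medskip
Thus, for NH and any upper limit on $\Sigma$ between 0.076 and 0.154 eV, exactly the $ee$, $e\mu$ and $e\tau$ zeros are possible, whatever the mixing matrix in (\ref{box}). At the best fit, the stronger $\Lambda$CDM limit $\Sigma<0.0642$ eV \cite{desi2} would leave only the $ee$ zero.

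We turn to the patterns (\ref{forms}). A pattern holds if $V$ equals the stated product up to diagonal phase matrices on both sides. The real rotations of Ref.~\cite{dgm} are special cases, so every exclusion below applies to them too. Write $r$ for the index missing from $(ij)$ and $s$ for the index missing from $(kl)$.

A unitary matrix $Z$ is of the type $V_{ij}$, up to a phase, exactly when $|Z_{rr}|=1$. It is of the type $V_{ij}V_{kl}$ exactly when $Z_{rs}=0$. To see the latter, note that row $r$ of $V_{ij}V_{kl}$ is row $r$ of $V_{kl}$, which vanishes in column $s$. Conversely, if $Z_{rs}=0$, choose $V_{kl}$ with the same row $r$ as $Z$. Then $(ZV_{kl}^\dagger)_{rr}=1$, so $ZV_{kl}^\dagger$ is of the type $V_{ij}$.

We apply this to $Z=UPV_0^\dagger$ and to $Z=V_0^\dagger PU$, with $P$ a free diagonal phase matrix. The necessary and sufficient conditions are
\begin{align}
V_{ij}V_0:&\quad |U_{rn}|=|(V_0)_{rn}|\ \ \text{for all } n,\nonumber\\
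V_0V_{ij}:&\quad |U_{nr}|=|(V_0)_{nr}|\ \ \text{for all } n,\nonumber\\
V_{ij}V_{kl}V_0:&\quad \text{the three lengths } |U_{rn}(V_0)_{sn}| \text{ form a triangle},\nonumber\\
V_0V_{ij}V_{kl}:&\quad \text{the three lengths } |(V_0)_{nr}U_{ns}| \text{ form a triangle}.\label{crit}
\end{align}
So a two-rotation pattern is itself a one-zero condition, imposed on the correction matrix. When one length vanishes, the triangle collapses to a sum rule for $\cos\delta$ of the kind known from Ref.~\cite{gpt}.

The criteria (\ref{crit}) exclude 25 patterns.\\
{\bf i.} $V_{23}V_0$ and $V_0V_{12}$ (six patterns) have $\theta_{13}=0$.\\
{\bf ii.} $V_0V_{13}$, $V_{\rm BM}V_{23}$ and $V_{\rm DC}V_{23}$ (five patterns) have $w_{e2}\ge1/3$ or $w_{e1}=1/2$.\\
{\bf iii.} $V_{12}V_{\rm DC}$ and $V_{13}V_{\rm DC}$ have $w_{\tau3}=1/3$ and $w_{\mu3}=2/3$, respectively.\\
{\bf iv.} $V_{12}V_{\rm BM}$, $V_{13}V_{\rm BM}$, and $V_{12}V_{23}V_0$, $V_{13}V_{23}V_0$ with $V_0={\rm BM,DC}$ (six patterns) need $w_{\mu1}=w_{\mu2}$ or $w_{\tau1}=w_{\tau2}$. This requires $\cot2\theta_{12}\,(\xi-s_{13}^2/\xi)\le2s_{13}$, with $\xi=\cot\theta_{23}$ or $\tan\theta_{23}$. As $\xi>0.8387$ and $\cot2\theta_{12}>0.3834$, the left side exceeds $0.3105$, while $2s_{13}<0.3099$.\\
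{\bf v.} $V_{23}V_{12}V_{\rm BM}$, $V_{23}V_{13}V_{\rm BM}$ and $V_{23}V_{12}V_{\rm DC}$ need $c_{12}-s_{12}\le\sqrt2\tan\theta_{13}$. The left side exceeds $0.25$ and the right side is below $0.23$.\\
{\bf vi.} $V_{12}V_{13}V_{\rm DC}$ needs $2|U_{\tau3}|\le|U_{\tau1}|+|U_{\tau2}|$, hence $w_{\tau3}\le1/3$.\\
{\bf vii.} $V_{\rm BM}V_{13}V_{23}$ and $V_{\rm DC}V_{13}V_{23}$ need $w_{e1}\le1/2$, by the Cauchy--Schwarz inequality.

The other 29 patterns are realized at the points of Table~\ref{t1}. At each point the $e\mu$ lengths form a nondegenerate triangle. The first two rows can therefore be made orthogonal and completed to a unitary matrix with $J\ne0$. All these points lie in (\ref{box}), with $s_{12}^2=7/22$, $s_{13}^2=1/45$ and $s_{23}^2=90w_{\mu3}/88$. A prime will denote the exchange $\mu\leftrightarrow\tau$.

\begin{table}[t]
\caption{Mixing matrices used in the proof. All have $90w_{ek}=(60,28,2)$. The last five columns give the ratio $\kappa$ of Eq.~(\ref{kappa}); they are not needed for f and g.}\label{t1}
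\begin{small}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
Point&$90w_{\mu k}$&$90w_{\tau k}$&$90\,|U_{ek}U_{\mu k}|$&$\mu\tau$&$\mu\mu$&$\tau\tau$&$e\mu$&$e\tau$\\ \hline
a&15, 31, 44&15, 31, 44&30.0, 29.5, 9.4&0.37&0.37&0.37&0.02&0.02\\
b&15, 30, 45&15, 32, 43&30.0, 29.0, 9.5&0.37&0.34&0.40&0.07&0.03\\
c&15, 28, 47&15, 34, 41&30.0, 28.0, 9.7&0.36&0.28&0.47&0.17&0.13\\
d&10, 29, 51&20, 33, 37&24.5, 28.5, 10.1&0.39&0.37&0.36&0.42&0.45\\
e&55/3, 62/3, 51&35/3, 124/3, 37&33.2, 24.1, 10.1&0.34&0.05&0.81&0.87&0.91\\
f&16, 32, 42&14, 30, 46&31.0, 29.9, 9.2&&&&&\\
g&10, 36, 44&20, 26, 44&24.5, 31.7, 9.4&&&&&\\ \hline
\end{tabular}
\end{small}
\end{table}

Point a lies in 21 patterns. One is $V_{\rm TB}V_{23}$. For the other twenty, the squared lengths in (\ref{crit}) are proportional to the following triples, whose square roots form triangles:
\begin{center}
\begin{tabular}{ll}
$V_{23}V_{12}V_{\rm TB}$, $V_{23}V_{13}V_{\rm TB}$&$(60,56,6)$\\
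$V_{12}V_{13}V_0$, $V_{13}V_{12}V_0$ (TB; BM)&$(15,62,132)$; $(15,31,88)$\\
$V_{23}V_{13}V_{\rm DC}$; $V_{13}V_{12}V_{\rm DC}$&$(60,28,8)$; $(15,31,44)$\\
$V_0V_{12}V_{23}$, $V_0V_{12}V_{13}$ (TB and BM)&$(0,1,1)$\\
$V_0V_{23}V_{12}$, $V_0V_{13}V_{12}$ (TB and BM)\quad&$(n,44,44)$ with $n=2$, 4 or 8\\
$V_0V_{23}V_{13}$ (TB; BM; DC)&$(112,31,31)$; $(56,31,31)$; $(84,31,62)$\\
$V_{\rm TB}V_{13}V_{23}$&$(4,1,1)$
\end{tabular}
\end{center}
The remaining eight patterns are realized as follows.\\
{\bf i.} $V_{13}V_{\rm TB}$ holds at b, and $V_{12}V_{\rm TB}$ at b$'$.\\
{\bf ii.} $V_{13}V_{23}V_{\rm TB}$ means $w_{\mu2}=2w_{\mu1}$ and holds at b and f. Likewise $V_{12}V_{23}V_{\rm TB}$ holds at b$'$ and f$'$.\\
{\bf iii.} $V_{\rm DC}V_{23}V_{12}$ and $V_{\rm DC}V_{13}V_{12}$ hold at c, where the triple is $(6,47,82)$.\\
{\bf iv.} $V_{\rm DC}V_{12}V_{23}$ means $w_{\tau1}=2w_{\mu1}$ and holds at d and g.\\
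{\bf v.} $V_{\rm DC}V_{12}V_{13}$ means $w_{\tau2}=2w_{\mu2}$ and holds at e.

For NH, Cases 1, 2, 5 and 6 are now settled for all 29 patterns. Cases 3 and 4 are realized at any listed point whose relevant row has all entries below $1/2$. This covers all combinations except the following five, which violate $w_{\alpha3}<1/2$ in Eq.~(\ref{diag}).\\
{\bf i.} $V_{13}V_{\rm TB}$ has $w_{\mu3}=1/2$, which excludes Case 3. Similarly $V_{12}V_{\rm TB}$ has $w_{\tau3}=1/2$, which excludes Case 4.\\
{\bf ii.} $V_{\rm DC}V_{23}V_{12}$ and $V_{\rm DC}V_{13}V_{12}$ need $\sqrt2|U_{\tau3}|\le|U_{\mu3}|+\sqrt3s_{13}$. If $w_{\mu3}\le1/2$, the left side is at least $\sqrt{0.952}>0.9757$ and the right side is below $0.9755$. Case 3 is excluded.\\
{\bf iii.} $V_{\rm DC}V_{12}V_{13}$ has $w_{\mu2}=(1-w_{e2})/3<0.24$. If $w_{\mu3}\le1/2$, then $s_{23}^2<0.5123$ and $|U_{\mu2}|\ge c_{12}c_{23}-s_{12}s_{13}s_{23}>0.51$, a contradiction. Case 3 is excluded.

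For IH, Case 1 is impossible. To test the others we take
\begin{equation}
(m_1,m_2,m_3)=(57.35,\ 58,\ 29)~{\rm meV},\label{spec}
\end{equation}
which satisfies (\ref{box}) and (\ref{cos}). The inequality $m_3l_3\le m_1l_1+m_2l_2$ follows from unitarity in Cases 2, 5 and 6, and from (\ref{wr}) in Cases 3 and 4. The other two triangle inequalities combine to
\begin{equation}
\kappa\equiv\frac{|l_2-(m_1/m_2)\,l_1|}{l_3}\le\frac12 .\label{kappa}
\end{equation}
By Table~\ref{t1}, all five textures pass at a, b, b$'$, c and d. This settles 28 patterns.

The last pattern is $V_{\rm DC}V_{12}V_{13}$. At e, Cases 2 and 3 pass the test (\ref{kappa}). Cases 4, 5 and 6 have $A>0$ there, so they are possible at larger masses. We show that these three violate (\ref{cos}) everywhere in this pattern.

If $m_3\ge30$ meV, then $\Sigma>0.145$ eV. So (\ref{cos}) implies $m_3<30$ meV and $m_3/m_1<0.524$. The relation $w_{\tau2}=2w_{\mu2}=2(1-w_{e2})/3$ and (\ref{wr}) give
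\begin{equation}
w_{\mu1}>0.185,\qquad w_{\tau2}>0.457,\qquad w_{\tau1}+w_{\tau3}<0.543,\qquad w_{\tau1}<0.140 .
\end{equation}
In each case one side is then too long.\\
{\bf i.} In Case 4, $w_{\tau1}+0.524\,w_{\tau3}<0.425<w_{\tau2}$.\\
{\bf ii.} In Case 5, $l_1>0.349$, $l_2<0.269$ and $l_3<0.118$. Hence $1.016\,l_2+0.524\,l_3<0.336<l_1$.\\
{\bf iii.} In Case 6, $l_2^2=2w_{e2}(1-w_{e2})/3$ gives $l_2>0.366$. On the other hand,
\begin{equation}
l_1+0.524\,l_3\le\sqrt{0.699\,w_{\tau1}}+0.524\sqrt{0.024\,(0.543-w_{\tau1})}<0.365,
\end{equation}
since the middle expression increases with $w_{\tau1}$ up to $0.140$.

\begin{table}[t]
\caption{Complete classification within the ranges (\ref{box}). A hierarchy in parentheses is allowed by oscillation data but violates (\ref{cos}). A hierarchy that is not shown is impossible at any mass. The 25 excluded patterns are omitted.}\label{t2}
\begin{footnotesize}
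\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Pattern&Case 1&Case 2&Case 3&Case 4&Case 5&Case 6\\
&$ee$&$\mu\tau$&$\mu\mu$&$\tau\tau$&$e\mu$&$e\tau$\\ \hline
$V_{13}V_{\rm TB}$&NH&(NH), IH&IH&(NH), IH&NH, IH&NH, IH\\
$V_{12}V_{\rm TB}$&NH&(NH), IH&(NH), IH&IH&NH, IH&NH, IH\\
$V_{\rm DC}V_{23}V_{12}$&NH&(NH), IH&IH&(NH), IH&NH, IH&NH, IH\\
$V_{\rm DC}V_{13}V_{12}$&NH&(NH), IH&IH&(NH), IH&NH, IH&NH, IH\\
$V_{\rm DC}V_{12}V_{13}$&NH&(NH), IH&IH&(NH), (IH)&NH, (IH)&NH, (IH)\\
The other 24&NH&(NH), IH&(NH), IH&(NH), IH&NH, IH&NH, IH\\ \hline
\end{tabular}
\end{footnotesize}
\end{table}

This completes the proof of Table~\ref{t2}. {\it Of the $54\times6\times2=648$ combinations, exactly $24\times11+5\times10=314$ are compatible with (\ref{box}). Exactly $28\times8+5=229$ are also compatible with (\ref{cos}), of which 87 have NH and 142 have IH.}

These results revise the tables of Ref.~\cite{dgm}. Its IH entries for Case 1 are impossible for any phases. Its NH entries for Case 2 and its IH entries for Cases 5 and 6 are impossible at the value $\delta=0$ assumed there. On the other hand, many entries listed there as having no solution are allowed once the phases and the lightest mass are free.

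They also enlarge the viable sets found by the sampler of Ref.~\cite{kit}. Its Table 7 retains three of the six textures for IH with $\Sigma<0.145$ eV, and three for NH with the weaker limit $\Sigma<0.21$ eV. Within the $3\sigma$ ranges the number is five in both cases. For IH, point a with the spectrum (\ref{spec}) realizes every zero except $ee$. For NH take
\begin{equation}
(m_1,m_2,m_3)=(63,\ 63.6,\ 80.5)~{\rm meV},\qquad (s_{12}^2,s_{13}^2,s_{23}^2)=(0.304,\ 0.0224,\ 0.445),
\end{equation}
with $\delta=270^\circ$. The $\mu\mu$ sides are $11.07$, $24.76$ and $35.02$ meV, so the triangle closes with $\Sigma=0.207$ eV. The choice $s_{23}^2=0.555$ does the same for $\tau\tau$, and Case 2 excludes $\mu\tau$. These points also lie within the older $3\sigma$ ranges used in Ref.~\cite{kit}, including those for $\delta$. That work ranks its samples by $\chi^2$, so its criterion is not identical to ours.

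The counts above refer to the region (\ref{box}), which is a product of one-dimensional ranges and not a joint confidence region. Two kinds of exclusion hold only narrowly at its boundary: that of $V_{13}V_{23}V_0$ for BM and DC, and that of Case 3 with NH for $V_{\rm DC}V_{23}V_{12}$ and $V_{\rm DC}V_{13}V_{12}$. Among the allowed patterns, $V_{\rm TB}V_{23}$ and $V_{\rm TB}V_{13}V_{23}$ need $s_{12}^2>0.316$. We have not included renormalization-group running or limits from double beta decay. Equations (\ref{window}), (\ref{thr}), (\ref{mee}) and (\ref{crit}) do not depend on the ranges and can be applied to any future fit.

In summary, one texture zero confines the lightest neutrino mass to a single interval, which we have given in closed form for arbitrary mixing. For an off-diagonal zero the threshold is fixed by a unitarity triangle and the mass splittings, and an $e\mu$ or $e\tau$ zero leaves at most two explicit values of the effective Majorana mass. Of the 54 modifications of TB, BM and DC mixing, 29 remain viable. Under the cosmological limits each of them admits exactly the $ee$, $e\mu$ and $e\tau$ zeros for normal hierarchy. For inverted hierarchy each admits every zero except $ee$, apart from $V_{\rm DC}V_{12}V_{13}$, which admits only $\mu\mu$ and $\mu\tau$.

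\end{document}
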